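# The capacity region of every Byzantine multiple access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sangwan, Bakshi, Dey and Prabhakaran determined the deterministic capacity region of a Byzantine multiple access channel when no user is symmetrizable. They left open the case in which some but not all users are symmetrizable, and suggested an answer. We give a single-letter formula for every finite channel, every number of users and every adversary structure. The suggested answer is false: one symmetrizable user can force all the others to rate zero. Our theorem also covers every mixture of deterministic, privately randomized and key-assisted encoders, and list decoding with any fixed list size for each user.

## 1. Introduction

A *Byzantine MAC* consists of a memoryless channel $W(y|x_1,\dots,x_k)$ on finite alphabets and a nonempty family $\mathcal A$ of proper subsets of $[k]$. An adversary controls the users in an unknown set $Q\in\mathcal A$. It knows the code but not the honest users' messages. The receiver must recover every honest user's message with vanishing average error probability.

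### Previous results

Sangwan, Bakshi, Dey and Prabhakaran [1] proved the following.

* If each user shares an independent secret key with the receiver, the capacity region is a single-letter region $\mathcal R$, recalled in Section 2.
* The deterministic capacity region has nonempty interior if and only if no user is *symmetrizable*. In that case it equals $\mathcal R$.

The November 2026 survey [2] states the deterministic result in the same form. When some but not all users are symmetrizable, [1] gives only the outer bound

$$
\{R\in\mathcal R:\ R_i=0\text{ for every symmetrizable user }i\}.\tag{1}
$$

Remark 1 of [1], on three users, calls it tempting to conjecture that (1) is tight.

The two-user arbitrarily varying MAC (AV-MAC) is the case $k=3$, $\mathcal A=\{\{3\}\}$. Jahn [3], Gubner [4], and Ahlswede and Cai [5] settled it when the region has nonempty interior. Wiese and Boche [6] recorded the case of exactly one symmetrizable user as open. Pereg and Steinberg [7] treated that case under the additional assumption that the zero-rate user may randomize privately.

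List decoding was solved for one sender in [11, 12]. For the two-user AV-MAC, [13, 14] study which joint list sizes give a region with nonempty interior.

### What is new

1. Theorem 1 determines the deterministic capacity region of **every** Byzantine MAC. It includes AV-MACs with any number of strictly deterministic encoders, and in particular the open case of [6].
2. Theorem 2 determines the region when each user separately has no randomness, private randomness or a secret key, and has its own list size. It shows that (1) is the exact region when all users randomize privately.
3. Theorem 3 disproves the conjecture of [1]. For every $k\ge3$ there is a channel for which (1) has dimension $k-1$ but the deterministic region is $\{0\}$.

The obstruction is as follows. A symmetrizable user can have only one message. If its encoder is deterministic, the adversary therefore knows its input. With that knowledge the adversary may symmetrize further users, and the process repeats. We prove that this cascade, and the resulting loss of input randomness, account for the whole gap between the deterministic region and $\mathcal R$.

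The proofs use only standard facts: Fano's and Hoeffding's inequalities and elementary bounds on types. Borrowed ideas are credited where they appear.

## 2. Model and results

Logarithms are to base 2, and $\mathcal P(\mathcal X)$ is the set of distributions on $\mathcal X$. Write $\bar Q=[k]\setminus Q$, $\mathcal X_Q=\prod_{j\in Q}\mathcal X_j$ and $R(J)=\sum_{j\in J}R_j$. Let $W_Q(y|x_{\bar Q},s)$ denote $W$ with the inputs of $Q$ set to $s\in\mathcal X_Q$.

### 2.1 Codes

Fix a partition $[k]=D\sqcup P\sqcup K$ and list sizes $L_1,\dots,L_k\ge1$. In a code of length $n$, user $j$ has a uniform message $m_j\in[M_j]$ and a finite-valued seed $\rho_j$. All messages and seeds are independent. User $j$ sends $f_j(m_j,\rho_j)\in\mathcal X_j^n$.

* For $j\in D$ (*deterministic*), the seed is constant.
* For $j\in P$ (*private*), only user $j$ knows the seed.
* For $j\in K$ (*keyed*), the receiver also knows the seed.

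The receiver outputs lists $\mathcal L_j\subseteq[M_j]$ with $|\mathcal L_j|\le L_j$.

An *attack* consists of a set $Q\in\mathcal A$, a sequence $\mathbf s\in\mathcal X_Q^n$ and, as in [1], chosen values for the keys of the users in $K\cap Q$. The error probability $P_e$ is the maximum, over attacks, of the probability that $m_j\notin\mathcal L_j$ for some $j\in\bar Q$. By averaging, a random attack independent of the honest messages and seeds also causes error at most $P_e$.

A tuple $R$ is *achievable* if there are codes with $M_j=\lfloor2^{nR_j}\rfloor$ and $P_e\to0$. The capacity region $\mathcal C$ is the closure of the set of achievable tuples. The deterministic model of [1] is the case $D=[k]$ with all $L_j=1$.

### 2.2 The rate regions

For $Z\subseteq[k]$, let $\Pi(Z)$ be the set of product distributions $p=\prod_jp_j$ in which $p_j$ is a point mass for each $j\in Z$. For $Q\in\mathcal A$ and $\emptyset\ne J\subseteq\bar Q$, put

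$$
g_{Q,J}(p)=\min_{q\in\mathcal P(\mathcal X_Q)}I(X_J;Y\mid X_{\bar Q\setminus J}).
$$

Here the inputs of $\bar Q$ follow $p$, and the inputs of $Q$ independently follow $q$.

Let $\mathcal R(Z)$ be the set of $R\in[0,\infty)^k$ for which there are a distribution $(\lambda_u)$ on a finite set $\mathcal U$ and $p^u\in\Pi(Z)$ with

$$
R(J)\le\sum_u\lambda_u\,g_{Q,J}(p^u)\qquad\text{for all }Q\in\mathcal A,\ \emptyset\ne J\subseteq\bar Q.\tag{2}
$$

The right side equals $\min_{q(s|u)}I(X_J;Y|X_{\bar Q\setminus J},U)$. Thus $\mathcal R(\emptyset)$ is the region $\mathcal R$ of [1], and $\mathcal R(Z)$ adds the requirement that $X_Z$ be a function of $U$.

The map $p\mapsto(g_{Q,J}(p))_{Q,J}$ is continuous on the compact set $\Pi(Z)$. The convex hull $\mathcal G(Z)$ of its image is therefore compact. Hence $\mathcal R(Z)$ is closed and convex, and $|\mathcal U|\le3^k$ suffices by Carathéodory's theorem.

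### 2.3 Deterministic codes

**Definition 1.** User $i\notin Z$ is *$Z$-symmetrizable* if there are $Q,Q'\in\mathcal A$, a set $T$ with $i\in T\subseteq[k]\setminus(Q\cup Q'\cup Z)$, and stochastic kernels $\sigma,\sigma'$ such that

$$
\begin{aligned}
&\sum_{s\in\mathcal X_Q}\sigma\big(s\,\big|\,x'_T,\,x_{(Q\setminus Q')\cup Z}\big)\,W_Q\big(y\,\big|\,x_T,x_{\bar Q\setminus T},s\big)\\
&\qquad=\sum_{s\in\mathcal X_{Q'}}\sigma'\big(s\,\big|\,x_T,\,x_{(Q'\setminus Q)\cup Z}\big)\,W_{Q'}\big(y\,\big|\,x'_T,x_{\bar Q'\setminus T},s\big)
\end{aligned}\tag{3}
$$

for all $x\in\mathcal X_{[k]}$, $x'_T\in\mathcal X_T$ and $y$. Let $\Sigma(Z)$ be the set of such users.

For $Z=\emptyset$ this is the symmetrizability condition of [1]. For general $Z$, the kernels may also read $x_Z$.

**Theorem 1.** *Put $S_0=\emptyset$, $S_{r+1}=S_r\cup\Sigma(S_r)$ and $S=S_k$. The deterministic capacity region of every Byzantine MAC is*

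$$
\{R\in\mathcal R(S):\ R_i=0\text{ for all }i\in S\}.
$$

*Moreover, every deterministic code with $P_e<1/4$ has $M_i=1$ for all $i\in S$.*

Condition (3) is linear in $(\sigma,\sigma')$, so finitely many linear programs determine $S$.

### 2.4 The general theorem

Fix $Z\subseteq D$. A *variable* is a pair $(j,l)$ with $j\notin Z$ and $l$ a positive integer, called a *label*. It represents one symbol of the $l$-th codeword of user $j$.

An *explanation* $e=(Q,\kappa)$ consists of a set $Q\in\mathcal A$ and a label $\kappa_j$ for each $j\in\bar Q\setminus Z$. Its set of variables is $V(e)=\{(j,\kappa_j):j\in\bar Q\setminus Z\}$.

For a finite set $V\supseteq V(e)$ of variables, let

$$
\Omega_V=\mathcal X_Z\times\prod_{(j,l)\in V}\mathcal X_j,
$$

with points $\omega=(z,(\omega_v)_{v\in V})$. Define $x^e(\omega)\in\mathcal X_{\bar Q}$ to have coordinate $z_j$ for $j\in\bar Q\cap Z$ and coordinate $\omega_{(j,\kappa_j)}$ otherwise. For $q:\Omega_V\to\mathcal P(\mathcal X_Q)$, put

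$$
F_e[q](\omega)=\sum_sq(s|\omega)\,W_Q(\,\cdot\,|\,x^e(\omega),s)\in\mathcal P(\mathcal Y).
$$

**Definition 2.** A *configuration for user $i\notin Z$* is a family of explanations $e_a=(Q_a,\kappa^a)$, $0\le a\le L_i$, such that:

* user $i$ is honest in all of them, with pairwise distinct labels;
* each user in $K$ has the same label in all the explanations in which it is honest.

Let $V=\bigcup_aV(e_a)$. A kernel $\sigma_a:\Omega_V\to\mathcal P(\mathcal X_{Q_a})$ is *admissible* if it does not depend on the coordinates in $V(e_a)$. The configuration is *symmetrizable* if there are admissible kernels for which the function $F_{e_a}[\sigma_a]$ is the same for all $a$. Let $\Sigma(Z)$ be the set of users that have a symmetrizable configuration.

This adapts the list symmetrizability of [11–14]. A keyed user has no configuration, so $\Sigma(Z)\cap K=\emptyset$. Up to renaming labels, there are finitely many configurations.

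If $K=\emptyset$ and $L_i=1$, Definition 2 is Definition 1. To see this, let $T$ be the set of users with different labels in $e_0$ and $e_1$. Call their two variables $x_j$ and $x'_j$, and call every other coordinate $x_j$. Admissible kernels then have exactly the arguments shown in (3), and every triple $(T,Q,Q')$ of Definition 1 arises in this way.

**Theorem 2.** *Put $S_0=\emptyset$, $S_{r+1}=S_r\cup\Sigma(S_r\cap D)$ and $S=S_k$. For every Byzantine MAC, every partition $(D,P,K)$ and all list sizes,*

$$
\mathcal C=\{R\in\mathcal R(S\cap D):\ R_i=0\text{ for all }i\in S\}.\tag{4}
$$

With all $L_j=1$, the case $D=[k]$ gives the region of Theorem 1, the case $P=[k]$ gives (1), and the case $K=[k]$ gives $\mathcal R$. The increasing sequence $(S_r)$ is constant from $r=k$ on, so

$$
\Sigma(S\cap D)\subseteq S.\tag{5}
$$

**Theorem 3.** *Let $k\ge3$ and $\mathcal A=\{Q:|Q|\le1\}$. There is a channel with $[0,0.3]^k\subseteq\mathcal R$ in which only user 1 is symmetrizable and the following hold.*

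1. *The deterministic capacity region is $\{0\}$. The iteration in Theorem 1 needs all $k$ rounds: $S_r=\{1,\dots,r\}$ for $r\le k$.*
2. *If user 1 alone is given private randomness, the region becomes $\mathcal R\cap\{R_1=0\}$.*
3. *If all encoders stay deterministic and user 1 alone is given a list of size 2, the region becomes $\mathcal R$.*

## 3. The converse

The first lemma extends Ericson's symmetrization attack [10].

**Lemma 4.** *Let $Z\subseteq D$, $i\in\Sigma(Z)$ and $L_Z=\prod_{j\in Z}L_j$. If a code has $M_j\le L_j$ for all $j\in Z$ and $M_i>L_i$, then*

$$
P_e\ge\frac{(L_i+1)!}{L_Z\,(L_i+1)^{L_i+2}}.
$$

*Proof.* Take a symmetrizable configuration $(e_a)$ for $i$, with kernels $\sigma_a$ and common function $F=F_{e_a}[\sigma_a]$. Let $\mathbf z$ be the tuple of codewords of the users in $Z$ for message 1.

Consider the following experiment. For each variable $v=(j,l)\in V$, draw an independent copy $(m_v,\rho_v)$ of user $j$'s message and seed, and set $\mathbf X_v=f_j(m_v,\rho_v)$. A keyed user has at most one variable. Give the receiver that variable's seed as the key, or a fresh seed if the user has no variable. Conditionally on all of this, draw the outputs independently with

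$$
Y_t\sim F\big(z_t,(X_{v,t})_{v\in V}\big),\qquad 1\le t\le n,
$$

and run the decoder.

Fix $a$. The same joint law arises from a real transmission, as follows.

* The users in $\bar Q_a\setminus Z$ are honest. Their messages and seeds are those indexed by $V(e_a)$.
* The users in $\bar Q_a\cap Z$ are honest, and we condition on their messages all being 1. This event has probability at least $1/L_Z$.
* The adversary controls $Q_a$. It draws $(m_v,\rho_v)$ for $v\notin V(e_a)$ and sets the keys of $K\cap Q_a$ as in the experiment. It draws its input at time $t$ from $\sigma_a$, evaluated at $z_t$ and $(X_{v,t})_{v\notin V(e_a)}$.

The variable of an honest keyed user lies in $V(e_a)$, and that of a corrupted keyed user does not. So the honest keys are the correct ones, and the attack is independent of the honest messages and seeds. Therefore, in the experiment,

$$
\Pr\big(m_{(i,\kappa^a_i)}\notin\mathcal L_i\big)\le L_ZP_e\qquad(0\le a\le L_i).
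$$

These $L_i+1$ messages are independent and uniform on a set of size at least $L_i+1$. They are distinct with probability at least $(L_i+1)!/(L_i+1)^{L_i+1}$. When they are distinct, one of them is missing from $\mathcal L_i$. A union bound over $a$ proves the lemma. ∎

Apply Lemma 4 successively with $Z=S_r\cap D$, for $r=0,1,\dots$. By induction, there is a positive constant such that every code with $P_e$ below it has $M_i\le L_i$ for all $i\in S$. If all $L_j=1$, the constant is $1/4$. This proves the last assertion of Theorem 1. It also shows that every achievable $R$ vanishes on $S$.

Now take codes achieving $R$, and let $Z=S\cap D$. Fix the messages of the users in $Z$ to 1. Their rates are zero, and the resulting error probability $\epsilon_n\le L_ZP_e$ still tends to zero. Let $p^t$ be the law of the inputs at time $t$ when all users follow the code. Then $p^t\in\Pi(Z)$.

Fix $Q$ and $\emptyset\ne J\subseteq\bar Q$. Let the adversary fix its keys and draw its inputs independently over time, using at time $t$ a minimizer for $g_{Q,J}(p^t)$. Fano's inequality for the list $\prod_{j\in J}\mathcal L_j$, whose size is bounded, gives

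$$
\begin{aligned}
(1-\epsilon_n)\sum_{j\in J}\log M_j-O(1)
&\le I(m_J;\mathbf Y\mid m_{\bar Q\setminus J},\rho_{\bar Q})\\
&\le\sum_t\big[H(Y_t|X_{\bar Q\setminus J,t})-H(Y_t|X_{\bar Q,t})\big]\\
&=\sum_tg_{Q,J}(p^t).
\end{aligned}
$$

The laws $p^t$ do not depend on $(Q,J)$. So the vector $\big(\frac1n\sum_tg_{Q,J}(p^t)\big)_{Q,J}$ lies in the compact set $\mathcal G(Z)$. Passing to a convergent subsequence gives $R\in\mathcal R(Z)$. The right side of (4) is closed, so it contains $\mathcal C$.

## 4. A preamble of constant length

Achievability uses two phases, as in Ahlswede's elimination technique [8]. Each user outside $Z$ holds a uniform label $\kappa_j\in[N]$, where $N$ is a large constant. The first phase conveys the labels of the non-symmetrizable users.

We use the long code of Bellare, Goldreich and Sudan [16]. We decode it by low-degree influences, a device from hardness of approximation [17].

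**Lemma 5.** *Let $Z\subseteq D$ and $G\subseteq[k]\setminus(Z\cup K\cup\Sigma(Z))$. There is a constant $B_1$ with the following property. For every $N$ there are:*

* *a length $\ell$ and words $\mathbf c_j(l)\in\mathcal X_j^\ell$ for $l\in[N]$, not depending on $l$ when $j\in Z$;*
* *a decoder that maps the output and the labels of $K$ to lists $\mathcal K_i\subseteq[N]$ with $|\mathcal K_i|\le L_i$, for $i\in G$.*

*If the honest users send $\mathbf c_j(\kappa_j)$ with independent uniform labels, then under every attack*

$$
\Pr\big(\kappa_i\notin\mathcal K_i\text{ for some honest }i\in G\big)\le B_1/N.
$$

*Proof.* Give every $\Omega_V$ the uniform measure. For a vector-valued function $f$, put $\|f\|^2=\mathbb E|f(\omega)|_2^2$. Adding unused variables does not change this norm.

**Constants.** For a configuration of a user in $G$, minimize

$$
\max_{a,b}\big\|F_{e_a}[\sigma_a]-F_{e_b}[\sigma_b]\big\|\tag{6}
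$$

over admissible kernels. The minimum is attained by compactness, and it is positive because the configuration is not symmetrizable. There are finitely many configurations up to renaming, so all these minima are at least some $\zeta>0$. Put

$$
d=k\big(1+\max_jL_j\big),\qquad\chi=\sqrt{k\,|\mathcal X_{[k]}|},
$$

and choose $\eta>0$ with $2\eta(1+\chi)<\zeta$. None of these constants depends on $N$.

**Code.** Let $V_N=([k]\setminus Z)\times[N]$, $\Omega=\Omega_{V_N}$ and $r=\lceil N/\eta^2\rceil$. Use one block of $r$ channel uses for each $\omega=(z,(\omega_v))\in\Omega$, so $\ell=r|\Omega|$. Throughout block $\omega$, user $j\in Z$ sends $z_j$ and user $j\notin Z$ sends $\omega_{(j,\kappa_j)}$. Let $\hat F(\omega)$ be the empirical distribution of the outputs in that block.

**Influences.** Every vector-valued function on $\Omega$ has an orthogonal Efron–Stein decomposition $f=\sum_{A\subseteq V_N}f^A$ satisfying

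$$
\mathbb E[f\mid z,\omega_V]=\sum_{A\subseteq V}f^A\qquad(V\subseteq V_N).\tag{7}
$$

To construct it, choose for each $j$ an orthonormal basis of the functions on $\mathcal X_j$ that contains the constant 1. For each $z$, expand $f(z,\cdot)$ in the product basis. Let $f^A$ collect the terms whose nonconstant factors are exactly those indexed by $A$.

Define

$$
\operatorname{Inf}_v(f)=\sum_{A\ni v,\ |A|\le d}\|f^A\|^2.
$$

If the values of $q$ are probability vectors, then

$$
\sum_v\operatorname{Inf}_v(q)\le d\,\|q\|^2\le d.\tag{8}
$$

**Decoder.** Consider the explanations $e=(Q,\kappa)$ whose labels lie in $[N]$ and agree with the receiver's labels on $K\setminus Q$. *Accept* $e$ if there is $q:\Omega\to\mathcal P(\mathcal X_Q)$ with

$$
\|\hat F-F_e[q]\|\le\eta\quad\text{and}\quad\operatorname{Inf}_v(q)\le\eta^2\ \text{ for all }v\in V(e).\tag{9}
$$

Let $\mathcal K_i$ be the set of labels that user $i$ has in accepted explanations.

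**The true explanation is usually accepted.** Fix an attack. Let $e$ be the true explanation, and let $q(\cdot|\omega)$ be the empirical distribution of the adversary's inputs in block $\omega$.

Given the labels, $\hat F(\omega)$ is an average of $r$ independent unit vectors, and its mean is $F_e[q](\omega)$. So the expectation of $\|\hat F-F_e[q]\|^2$ is at most $1/r$. By Markov's inequality, the first condition in (9) fails with probability at most $1/N$.

By (8), at most $d/\eta^2$ variables have influence above $\eta^2$. The function $q$ does not depend on the honest labels, so each of these variables lies in $V(e)$ with probability at most $1/N$. Thus $e$ is rejected with probability at most $B_1/N$, where $B_1=1+d/\eta^2$.

**The lists are always short.** Suppose $|\mathcal K_i|>L_i$ for some $i\in G$. Choose accepted explanations $e_0,\dots,e_{L_i}$ that give $i$ distinct labels, with witnesses $q_a$ for (9). They form a configuration for $i$. Let $V=\bigcup_aV(e_a)$, so $|V|\le d$, and put

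$$
\bar F=\mathbb E[\hat F\mid z,\omega_V],\qquad
\bar q_a=\mathbb E[q_a\mid z,\omega_V],\qquad
\sigma_a=\mathbb E[q_a\mid z,\omega_{V\setminus V(e_a)}].
$$

Each $\sigma_a$ is an admissible kernel. By (7) and (9),

$$
\|\bar q_a-\sigma_a\|^2=\sum_{\substack{A\subseteq V\\A\cap V(e_a)\ne\emptyset}}\|q_a^A\|^2\le\sum_{v\in V(e_a)}\operatorname{Inf}_v(q_a)\le k\eta^2.
$$

For every real vector $\mu$ on $\mathcal X_Q$,

$$
\Big|\sum_s\mu(s)W_Q(\cdot|x,s)\Big|_2\le|\mu|_1\le\sqrt{|\mathcal X_{[k]}|}\,|\mu|_2.
$$

Hence $\|F_{e_a}[\bar q_a]-F_{e_a}[\sigma_a]\|\le\chi\eta$.

The input $x^{e_a}(\omega)$ depends only on $(z,\omega_V)$, so $\mathbb E\big[F_{e_a}[q_a]\mid z,\omega_V\big]=F_{e_a}[\bar q_a]$. Conditional expectation does not increase the norm, so (9) gives $\|\bar F-F_{e_a}[\bar q_a]\|\le\eta$.

Every $F_{e_a}[\sigma_a]$ is therefore within $\eta(1+\chi)$ of the same function $\bar F$. Then (6) is less than $\zeta$, a contradiction. ∎

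## 5. The main code

The labels of corrupted users cannot be trusted, and the labels of symmetrizable users cannot be recovered. We therefore need a code in which decoding user $i$ requires **only user $i$'s label**.

The next lemma lets us keep $N$ constant. It is a multi-user form of the observation that exponentially small error makes a constant amount of randomness sufficient; see [15].

**Lemma 6.** *Fix $C,c>0$ and $N$, and put $B=\lfloor C/c\rfloor+1$. Let $\xi_{j,l}$, for $j\in[k]$ and $l\in[N]$, be independent random objects. Consider at most $2^{Cn}$ tests $\theta$, each with a nonempty set $H_\theta\subseteq[k]$. For $\kappa\in[N]^{H_\theta}$, let $\varepsilon_{\theta,\kappa}\ge0$ be a function of $(\xi_{j,\kappa_j})_{j\in H_\theta}$ with mean at most $2^{-2cn}$.*

*For all large $n$, there is a realization in which, for every $\theta$, at most a fraction $kB/N$ of the tuples $\kappa$ have $\varepsilon_{\theta,\kappa}>2^{-cn}$.*

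*Proof.* Call such tuples *bad* for $\theta$. By Markov's inequality, each tuple is bad with probability at most $2^{-cn}$. Call two tuples *disjoint* if they differ in every coordinate. Pairwise disjoint tuples are bad independently. So the probability that some test has $B$ pairwise disjoint bad tuples is at most $2^{Cn}N^{kB}2^{-cBn}$, which is below 1 for large $n$.

Take a realization in which this does not happen. For each test, a maximal family of pairwise disjoint bad tuples has fewer than $B$ members. Every bad tuple agrees with some member in some coordinate. The fraction of such tuples is at most $kB/N$. ∎

**Lemma 7.** *Let $R$ vanish on $Z$. Suppose that $(\lambda_u,p^u)$, with $p^u\in\Pi(Z)$, satisfies (2) strictly whenever $J\subseteq\operatorname{supp}R$. There is a constant $B_2$ with the following property. For every $N$, all large $n$ and all positive integers $M_j\le2^{nR_j}$, there are encoders and decoders*

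$$
\mathbf x_j:[N]\times[M_j]\to\mathcal X_j^n,\qquad\psi_j:\mathcal Y^n\times[N]\to[M_j],
$$

*with $\mathbf x_j$ constant for $j\in Z$. For every $Q$, every $\mathbf s$ and every message tuple $w_{\bar Q}$, if the honest users send $\mathbf x_j(\kappa_j,w_j)$ with independent uniform labels, then*

$$
\Pr\big(\psi_i(\mathbf Y,\kappa_i)\ne w_i\text{ for some }i\in\bar Q\big)\le B_2/N.
$$

*Proof.* Choose $\delta>0$ so that each of the strict inequalities has slack at least $(k+2)\delta$. Let $\Theta_j=\lceil2^{n\delta}\rceil$ if $R_j>0$, and $\Theta_j=1$ otherwise. An *index* of user $j$ is a pair $(w,\tau)\in[M_j]\times[\Theta_j]$, and $\tau$ is its *tag*. A user of rate zero has one index.

**Step 1: random coding for a known $Q$.** This is Jahn's result [3] in the form we need. Fix sequences $\mathbf u\in\mathcal U^n$ whose types $\hat\lambda$ tend to $\lambda$. A random codebook for user $j$ assigns to each index an independent word with law $\prod_tp_j^{u_t}$. For $j\in Z$ this word is deterministic.

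Given codebooks for $\bar Q$, the decoder $\Gamma_Q$ looks for a tuple of indices whose words satisfy

$$
\hat I(\mathbf x_J;\mathbf y\mid\mathbf x_{\bar Q\setminus J},\mathbf u)\ge R(J)+(k+1)\delta
\qquad\text{for all }\emptyset\ne J\subseteq\bar Q\cap\operatorname{supp}R.\tag{10}
$$

Here $\hat I$ is the mutual information of the joint type. The decoder outputs this tuple if it is unique, and a fixed tuple otherwise.

Fix $\mathbf s$ and the transmitted indices. Let $\hat q(s|u)$ be the conditional type of $\mathbf s$ given $\mathbf u$. The pairs $(X_{\bar Q,t},Y_t)$ are independent over $t$, and the joint type of $(\mathbf u,\mathbf X_{\bar Q},\mathbf Y)$ has mean

$$
\hat\lambda_u\prod_{j\in\bar Q}p^u_j(x_j)\sum_s\hat q(s|u)\,W_Q(y|x_{\bar Q},s).
$$

By Hoeffding's inequality and the uniform continuity of conditional mutual information, the true tuple violates (10) with exponentially small probability, uniformly in $\mathbf s$.

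Now take a false tuple that differs from the true one exactly on $J$. Then $J\subseteq\operatorname{supp}R$. Its words on $J$ are independent of $(\mathbf X_{\bar Q\setminus J},\mathbf Y)$. Given the latter, a joint type $\nu$ is produced by at most $2^{nH_\nu(X_J|U,X_{\bar Q\setminus J},Y)}$ sequences, each of probability at most $2^{-nH_\nu(X_J|U)}$. So it has probability at most

$$
2^{-nI_\nu(X_J;X_{\bar Q\setminus J},Y|U)}\le2^{-nI_\nu(X_J;Y|X_{\bar Q\setminus J},U)}.
$$

There are polynomially many types and at most $2^k2^{n(R(J)+k\delta)}$ such false tuples. The probability that one of them satisfies (10) is therefore at most $\mathrm{poly}(n)\,2^{-n\delta}$.

Hence there is $c>0$ such that, for large $n$, the mean error probability of $\Gamma_Q$ is at most $2^{-2cn}$ for all $Q$, all $\mathbf s$ and all transmitted indices.

**Step 2: fixing $N$ codebooks per user.** Draw independent codebooks $\mathcal B_{j,l}$ for $l\in[N]$. The tests are the triples $\theta=(Q,\mathbf s,w_{\bar Q})$, with $H_\theta=\bar Q$. There are at most $2^{Cn}$ of them, where $C$ does not depend on $N$.

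Let $\varepsilon_{\theta,\kappa}$ be the error probability of $\Gamma_Q$ with codebooks $(\mathcal B_{j,\kappa_j})_{j\in\bar Q}$, under $\mathbf s$, when the indices $(w_j,\tau_j)$ are sent with independent uniform tags. By Step 1 and Lemma 6, we can fix the codebooks so that, for each $\theta$, we have $\varepsilon_{\theta,\kappa}\le2^{-cn}$ outside an exceptional fraction $k(\lfloor C/c\rfloor+1)/N$ of the tuples $\kappa$.

Given $\mathbf y$, run $\Gamma_{Q'}$ for every $Q'\in\mathcal A$ and every choice of codebooks for $\bar Q'$. Let $\Lambda_i(\mathbf y)$ be the set of all indices that these decoders output for user $i$. Then

$$
|\Lambda_i(\mathbf y)|\le|\mathcal A|N^k.
$$

**Step 3: fixing the tags.** We remove false candidates by random hashing, as in the randomized scheme of [1]. Draw independent uniformly random functions $h_{j,l}:[M_j]\to[\Theta_j]$, and put

$$
\mathbf x_j(l,w)=\mathcal B_{j,l}\big(w,h_{j,l}(w)\big).
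$$

Let $\psi_i(\mathbf y,l)$ be the unique $w$ with $(w,h_{i,l}(w))\in\Lambda_i(\mathbf y)$. If there is no such $w$, or more than one, let it be 1.

If $\kappa$ is exceptional for $\theta$ in Step 2, put $\varepsilon'_{\theta,\kappa}=0$. Otherwise let $\varepsilon'_{\theta,\kappa}$ be the probability, over the channel noise, that $\psi_i(\mathbf Y,\kappa_i)\ne w_i$ for some $i\in\bar Q$. The sets $\Lambda_i(\mathbf y)$ are already fixed, so $\varepsilon'_{\theta,\kappa}$ depends only on $(h_{j,\kappa_j})_{j\in\bar Q}$.

Let $\kappa$ be non-exceptional. The transmitted tags $h_{j,\kappa_j}(w_j)$ are independent and uniform. So, except with probability $2^{-cn}$, the true index of every honest user $i$ lies in $\Lambda_i(\mathbf Y)$.

Given the transmitted tags and $\mathbf Y$, the values $h_{i,\kappa_i}(w')$ for $w'\ne w_i$ are still uniform. Such $w'$ exist only if $R_i>0$, so each candidate with $w'\neq w_i$ has the correct tag with probability at most $2^{-n\delta}$. Therefore, for large $n$,

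$$
\mathbb E\,\varepsilon'_{\theta,\kappa}\le2^{-cn}+k|\mathcal A|N^k2^{-n\delta}\le2^{-2c'n},\qquad c'=\min(c,\delta)/3.
$$

Apply Lemma 6 again to fix the functions $h_{j,l}$. For every test, the error probability averaged over $\kappa$ is then at most

$$
\frac{k\big(\lfloor C/c\rfloor+\lfloor C/c'\rfloor+2\big)}{N}+2^{-c'n}.
$$

For large $n$ this is at most $B_2/N$, with $B_2$ independent of $N$. ∎

## 6. Achievability in Theorem 2

Let $Z=S\cap D$ and $G=[k]\setminus(S\cup K)$. By (5), Lemma 5 applies to $Z$ and $G$. Write $\mathcal C^*$ for the right side of (4).

A deterministic user outside $S$ will take its label from its message, so we first check that it can have positive rate.

**Claim.** *For each $i\in D\setminus S$, some point of $\mathcal C^*$ has $R_i>0$.*

*Proof.* In (2), take $U=X_Z$ uniform on $\mathcal X_Z$, and take all other inputs uniform. Suppose the right side of (2) vanishes for some $Q$ and some $J\ni i$. Then for each $z\in\mathcal X_Z$ there is $q_z\in\mathcal P(\mathcal X_Q)$ such that

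$$
\sum_sq_z(s)\,W_Q(\cdot|x_{\bar Q},s),\qquad\text{with }x_{\bar Q\cap Z}=z_{\bar Q\cap Z},
$$

does not depend on $x_i$.

Take $L_i+1$ explanations with this $Q$ that differ only in the label of $i$. The kernels $\sigma_a=q_z$ symmetrize this configuration. So $i\in\Sigma(Z)\subseteq S$, a contradiction. Hence every bound in (2) that involves $i$ is positive, and a small positive multiple of the $i$-th unit vector lies in $\mathcal C^*$. ∎

By convexity, the points of $\mathcal C^*$ with $R_j>0$ for all $j\in D\setminus S$ are dense in $\mathcal C^*$. Fix such a point $R$ and $0<\gamma<1/2$. It suffices to achieve $(1-2\gamma)R$.

Let $M_j=\lfloor2^{n(1-2\gamma)R_j}\rfloor$ and fix $N$. Use the preamble of Lemma 5, of length $\ell$. Follow it with the code of Lemma 7 for the rates $(1-\gamma)R$ and length $n-\ell$. The required inequalities are strict, and $M_j\le2^{(n-\ell)(1-\gamma)R_j}$ for large $n$.

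User $j$ sends $\mathbf c_j(\kappa_j)$ followed by $\mathbf x_j(\kappa_j,w_j)$, where $(\kappa_j,w_j)$ is chosen as follows.

* If $j\in P\cup K$, then $\kappa_j$ is the seed, uniform on $[N]$, and $w_j=m_j$.
* If $j\in D\setminus S$, then $(\kappa_j,w_j)$ is the image of $m_j$ under a fixed injection $[M_j]\to[N]\times[\lceil M_j/N\rceil]$. Its law is within total variation distance $N/M_j=o(1)$ of uniform.
* If $j\in Z$, both words are constant. The label has no effect and may be regarded as uniform.

The receiver decodes as follows, where $\mathbf Y$ is the output of the second phase.

* If $i\in S$, it outputs the only message.
* If $i\in K$, it outputs $\psi_i(\mathbf Y,\kappa_i)$.
* If $i\in G$, it forms the pairs $(l,\psi_i(\mathbf Y,l))$ for $l\in\mathcal K_i$ and lists the corresponding messages. There are at most $L_i$ of them.

If neither error event of Lemmas 5 and 7 occurs, every honest message is listed. Hence

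$$
P_e\le\frac{B_1+B_2}{N}+o(1)\qquad(n\to\infty).
$$

The constants do not depend on $N$. Letting $N$ grow sufficiently slowly with $n$ gives $P_e\to0$. This completes the proofs of Theorems 1 and 2. ∎

At these rates, the proof also shows that seeds of $\log(1/\epsilon)+O(1)$ bits suffice for error probability $\epsilon$ at every large block length.

## 7. Proof of Theorem 3

For $i\in[k]$, let

$$
E_i=\big(\{1,\dots,i-1\}\cup\{k\}\big)\setminus\{i\}.
$$

The input of user $j$ consists of a bit $\alpha_j$ and one bit $\beta_{j,i}$ for each $i$ with $j\in E_i$. Put $\pi_i=\bigoplus_{j\in E_i}\beta_{j,i}$. The output is $(Y_1,\dots,Y_k)$, where

$$
Y_1=\alpha_1+\pi_1\in\{0,1,2\},\qquad Y_i=\alpha_i\pi_i\in\{0,1\}\quad(2\le i\le k).
$$

Note that $\pi_1=\beta_{k,1}$, and that $|E_i|\ge2$ for $i\ge2$.

**The region $\mathcal R$.** Take uniform inputs and any input law for the corrupted user. Let $h$ be the binary entropy function.

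For an honest $i\ge2$, the set $E_i$ contains an honest user. So $\pi_i$ is uniform and independent of $\alpha_i$, and $I(\alpha_i;Y_i)=h(1/4)-1/2>0.3$. If user 1 is honest and $\Pr(\pi_1=1)=t$, then $I(\alpha_1;Y_1)=1-h(t)/2\ge1/2$. By independence of the honest inputs,

$$
I(X_J;Y|X_{\bar Q\setminus J})\ge\sum_{i\in J}I(\alpha_i;Y_i)\ge0.3\,|J|.
$$

Thus $[0,0.3]^k\subseteq\mathcal R$.

Now let $Z=\{1,\dots,r\}$ with $0\le r<k$. We show that $\Sigma(Z)=\{r+1\}$ under Definition 1.

**User $i=r+1$ is $Z$-symmetrizable.** We take $T=\{i\}$, $Q=Q'$ and $\sigma=\sigma'$. We must make the output law symmetric in the true input $x_i$ and the false input $x_i'$.

If $i<k$, take $Q=\{k\}$. The adversary acts as follows.

* It sets $\alpha_k=0$, so $Y_k=0$.
* It draws $\beta_{k,i'}$ independently and uniformly for $i<i'<k$. This hides user $i$'s effect on those coordinates.
* If $i\ge2$, it chooses $\beta_{k,i}$ so that $\pi_i=0$. It can do this because $E_i\setminus\{k\}=Z$. Then $Y_i=0$.
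* If $i=1$, it sets $\beta_{k,1}=\alpha_1'$. Then $Y_1=\alpha_1+\alpha_1'$.

Its other bits are 0. User $i$ does not affect the coordinates before $i$, so the output law is symmetric.

If $i=k$, take $Q=\{1\}$. The adversary sets $\alpha_1=\beta'_{k,1}$ and draws $\beta_{1,i'}$ independently and uniformly for $1<i'<k$. It chooses $\beta_{1,k}$ so that $\pi_k=0$, which it can do because $E_k=Z$. Then $Y_1=\beta'_{k,1}+\beta_{k,1}$, and the law of the other coordinates depends on neither $x_k$ nor $x'_k$.

**No user $i\ge r+2$ is $Z$-symmetrizable.** Suppose (3) holds with $i\in T$. Take $\alpha_i=1$ and $\alpha_i'=0$. On the right side $Y_i=0$ surely. So on the left side $\pi_i=0$ surely, whatever the remaining input bits are.

If some $j\in E_i$ lies outside $Z\cup Q$, then $\beta_{j,i}$ is not an argument of $\sigma$. Flipping it flips $\pi_i$, a contradiction. By symmetry between the two sides,

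$$
E_i\setminus Z\subseteq Q\cap Q'.
$$

If $i<k$, the left set contains both $r+1$ and $k$, which is impossible since $|Q|\le1$. If $i=k$, the inclusion forces $r=k-2\ge1$ and $Q=Q'=\{k-1\}$. User 1 is then honest and lies in $Z$, so it sends the same $\alpha_1$ on both sides. Taking $\beta_{k,1}\ne\beta'_{k,1}$ gives different values of $Y_1$, again a contradiction.

Thus $S_r=\{1,\dots,r\}$, and Theorem 1 gives part 1. If $P=\{1\}$ and the other users are deterministic, then $S=\{1\}$ and $S\cap D=\emptyset$. Theorem 2 gives part 2.

For part 3, suppose that user 1 has a symmetrizable configuration $e_0,e_1,e_2$ with $Z=\emptyset$. Give its variables in $e_1$ and $e_2$ the bits $\alpha_1=0$ and $\alpha_1=1$, respectively. The common output law then has $Y_1\in\{0,1\}\cap\{1,2\}$, so $Y_1=1$ surely.

In $e_0$, the law of $\pi_1$ does not depend on user 1's own variable. So $\alpha_1+\pi_1=1$ cannot hold surely for both values of that variable's bit $\alpha_1$. Hence no such configuration exists, $S=\emptyset$, and Theorem 2 gives part 3. ∎

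## 8. The two-user AV-MAC

Consider an AV-MAC $W(y|x_1,x_2,s)$, and omit the jammer's coordinate from rate tuples. Let $W^{x_2}$ be the single-user arbitrarily varying channel obtained by fixing $x_2$, and put

$$
C^*=\max_{x_2}\max_{p(x_1)}\min_{q(s)}I(X_1;Y\mid X_2=x_2).
$$

When only user 2 is symmetrizable, Wiese and Boche [6] state the outer bound $[0,C^*]\times\{0\}$ and leave the exact region open.

**Corollary 8.** *Suppose user 2 is symmetrizable. If some $W^{x_2}$ is non-symmetrizable in the single-user sense [9, 10], the deterministic capacity region is $[0,C^*]\times\{0\}$. Otherwise it is $\{(0,0)\}$.*

*Proof.* User 1 is $\{2\}$-symmetrizable exactly when every $W^{x_2}$ is symmetrizable, since both kernels in (3) can be replaced by their average. If user 1 is $\emptyset$-symmetrizable, then it is $\{2\}$-symmetrizable: put $x_2'=x_2$ if $2\in T$. So $S=\{2\}$ in the first case and $S=\{1,2\}$ in the second. Apply Theorem 1. ∎

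The outer bound can be strict in the open case. Take binary inputs, a state $(s_1,s_2)\in\{0,1\}^2$, and

$$
Y=\big(X_2\oplus s_1,\ \ X_1+s_2\,(X_2\oplus s_1)\big).
$$

A uniform $s_1$ with $s_2=0$ symmetrizes user 2. User 1 is not symmetrizable: for $x_1\ne x_1'$, the jammer would have to avoid the output $(0,x_1)$, and hence choose $s_1\neq x_2$ without reading $x_2$. Each $W^{x_2}$ is symmetrized by $s_1=x_2\oplus1$ and $s_2=x_1'$. So the region is $\{(0,0)\}$, although the adder calculation in Section 7 gives $C^*\ge1/2$.
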